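\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.33in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BGL}{\mathbf{BGL}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
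\newcommand{\Fld}{\mathsf{Fld}}
\newcommand{\lra}{\longrightarrow}

\title[Mixed Tate motives over number fields: a short proof]{A short proof of the Kupers--Rudenko--Sierra theorem on mixed Tate motives over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Rudenko, and Sierra proved that the Goncharov Lie coalgebra of a number field is isomorphic to its motivic Lie coalgebra. We give a shorter proof, based on two formal observations. Homological stability of slope 2 already makes the Goncharov Lie coalgebra cofree, and naturality in the field already provides the measurable cocycle needed to recognise the Borel class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Block sum makes the rational chains on the groups $\GL_n(F)$ of a field $F$ into an $E_\infty$-algebra $\BGL(F)_\Q$, graded by the rank $n$. In \cite{KRS1}, Kupers, Rudenko, and Sierra extracted from it the \emph{Goncharov Lie coalgebra}
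\[
\G(F)=\bigoplus_{n\ge1}\G_n(F),\qquad \G_n(F)=H^{E_\infty}_{n,2n-1}(\BGL(F)_\Q).
\]
They showed that it is spanned by analogues $\Li^\G_{n_1,\ldots,n_k}(a_1,\ldots,a_k)$ of the multiple polylogarithms. For a number field they also mapped it to the Lie coalgebra $\LL^\MTM(F)$ of the category $\MTM_\Q(F)$ of mixed Tate motives. Our purpose is to reprove the main result of their sequel, \cite[Theorem A]{KRS2}:

\begin{atheorem}\label{thm:main}
Let $F$ be a number field. Exactly one map of graded Lie coalgebras
\[
r^\MTM\colon\G(F)\lra\LL^\MTM(F)
\]
takes each $\Li^\G_{n_1,\ldots,n_k}(a_1,\ldots,a_k)$ to $\Li^\MTM_{n_1,\ldots,n_k}(a_1,\ldots,a_k)$, and this map is an isomorphism. The tensor functor it induces is therefore an equivalence of Tannakian categories
\[
R^\MTM\colon \mathrm{Comod}^{\mathrm{fd}}_{\G(F)}(\mathrm{GrMod}_\Q)\overset{\simeq}\lra\MTM_\Q(F).
\]
\end{atheorem}

In particular, motivic multiple polylogarithms span $\LL^\MTM(F)$, as Goncharov conjectured \cite[Conjecture 17(a)]{Gon95}.

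\subsection{Proof of Theorem \ref{thm:main}}
Everything is phrased in terms of the canonical map from homology to $E_\infty$-homology,
\[
\can_n\colon H_{2n-1}(\GL_n(F))\lra\G_n(F).
\]
There are three steps.
\begin{enumerate}[(a)]
\item By a theorem of Borel and Yang, stabilisation from $\GL_{n-1}(F)$ to $\GL_n(F)$ is a homology isomorphism in degrees below $2n-1$. Filtering a minimal model, we deduce from this alone that $H^2(\G(F))=0$ and that the image of $\can_n$ is the kernel of the cobracket (Proposition \ref{prop:cofree}).
\item By the Yoneda lemma, the bar complex of $\GL_n(F)$ consists of projective functors of $F$. So $\can_n$ is given by a cocycle which is natural in $F$. Over $\C$, the real period of any such cocycle is measurable, and so defines a continuous cohomology class (Proposition \ref{prop:continuous}).
\item That class is a multiple of the Borel class, and evaluating on $\Li^\G_n(i)$ shows that the multiple is nonzero. Hence $r^\MTM$ is an isomorphism on $H^1$, and the snake lemma finishes the proof (Section \ref{sec:proof}).
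\end{enumerate}

\subsection{Relation to earlier work}
The only previous proof we know is that of \cite{KRS2}, and we keep its outline. The use of the Borel--Yang theorem, the passage through measurable cohomology, and step (c), including the test element $\Li^\G_n(i)$, are all taken from there. What is new is how (a) and (b) are proved.

The cofreeness criterion \cite[Theorem 5.7]{KRS2} assumes that $\can_n$ is injective on relative homology. That assumption is checked in \cite[Section 5.4]{KRS2} by constructing a multiplicative map to relative Lie algebra chains, through integration over geodesic simplices. Step (a) needs no such assumption, and injectivity comes out at the end. We also do without the stable algebras, rank spectral sequences, and edge homomorphisms of \cite[Sections 2 and 3]{KRS2}. Step (b) replaces the construction of an explicit cocycle from Steinberg modules and decomposition operators in \cite[Section 6]{KRS2}. Finally, we compute the one period we need from the period matrix of the classical polylogarithm, which avoids the integrals of \cite[Section 7.1]{KRS2}. In exchange we obtain no formula for the cocycle, so we do not reprove the explicit formulas for Borel classes in \cite{KRS2}.

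Our techniques are classical. Step (a) is in the tradition of Sullivan's $1$-minimal models \cite{Sul77}, brought to mixed Tate motives by Bloch and Kriz \cite{BK94}. The quotient map it studies is a concrete form of the Koszul truncation of \cite{KRS2}. Step (b) is a variant of the method of acyclic models \cite{EM53}. The last step is Stallings' criterion \cite{Sta65} for Lie coalgebras.

No theorem or lemma of \cite{KRS2} is used. As in that paper, the generators of $\G(F)$ and the existence of its realisations are quoted from the preprint \cite{KRS1}. The other substantial inputs are also used in \cite{KRS2}, and we state each of them below.

\subsection*{Conventions}
Homology has rational coefficients, so $H^d(G;\R)=\Hom(H_d(G),\R)$. Groups are discrete, except in continuous cohomology $H^*_\cts$. For a positively graded Lie coalgebra $(\LL,\delta)$, we write $H^j(\LL)_n$ for the cohomology of the weight $n$ part of the Chevalley--Eilenberg complex $(\Lambda^*\LL,\delta)$. Thus $H^1(\LL)_n=\ker(\delta|_{\LL_n})$.

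\section{The Goncharov Lie coalgebra and its realisations}

This section collects what we quote about the two Lie coalgebras. All fields have characteristic zero.

\subsection{Minimal models}\label{sec:minimal}
We start with the vanishing line \cite[Theorems A and B]{GKRW20}.

\begin{theorem}[Galatius--Kupers--Randal-Williams]\label{thm:vanishing}
For $d<2n-1$ we have $H^{E_\infty}_{n,d}(\BGL(F)_\Q)=0$, except that $H^{E_\infty}_{1,0}(\BGL(F)_\Q)$ is spanned by the class $\sigma$ of a point.
\end{theorem}

Over $\Q$, an $E_\infty$-algebra can be replaced by a commutative dg algebra. After adjoining a unit, $\BGL(F)_\Q$ therefore has a minimal model
\[
M=(S(W),\partial),\qquad \partial W\subseteq S^{\ge2}(W),
\]
built by induction on the rank. Here $S(W)$ is the free graded-commutative algebra on a vector space $W$, bigraded by positive rank and by homological degree. The rank $n$ part $M(n)$ has homology $H_*(\GL_n(F))$, and multiplication by $\sigma$ induces stabilisation.

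The space $W$ is the $E_\infty$-homology, and the canonical map is induced by the projection $M\to W$. The cobracket of $\G(F)\subseteq W$ is the component in $\Lambda^2\G(F)$ of the quadratic part of $\partial$; see \cite[Section 1.2.1]{KRS1}.

\subsection{Mixed Tate motives}
Let $F$ be a number field. For $n\ge2$, let $\Sigma_n$ contain one embedding $\nu\colon F\to\C$ for each archimedean place if $n$ is odd, and one for each complex place if $n$ is even.

The category $\MTM_\Q(F)$ is that of finite-dimensional graded comodules over $\LL^\MTM(F)$, and $H^1(\LL^\MTM(F))_n\cong K_{2n-1}(F)_\Q$ \cite[Sections 1 and 2]{DG05}. In weight one this is the isomorphism $\log^\MTM\colon F^\times_\Q\to\LL^\MTM_1(F)$. For $n\ge 2$, Borel's computation \cite{Bor74} gives
\begin{equation}\label{eq:dim}
\dim_\Q H^1(\LL^\MTM(F))_n=|\Sigma_n|.
\end{equation}
The classical motivic polylogarithms satisfy \cite{BD94,Gon05}
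\begin{equation}\label{eq:cobracket}
\delta\,\Li^\MTM_n(a)=\pm\,\Li^\MTM_{n-1}(a)\wedge\log^\MTM(a)\qquad(n\ge2).
\end{equation}

Let $\LL^\Hod$ be the Lie coalgebra of rational mixed Hodge--Tate structures. Hodge realisation along an embedding $\nu\colon F\to\C$ gives a map $h_\nu\colon\LL^\MTM(F)\to\LL^\Hod$. It takes Goncharov's motivic correlator $\Cor^\MTM(x_0,\ldots,x_n)$ to its Hodge counterpart $\Cor^\Hod(\nu x_0,\ldots,\nu x_n)$, and likewise for polylogarithms \cite{Gon19,CMRR24}.

\subsection{Correlators}
The following is contained in \cite[Section 1.1 and Theorems C and D]{KRS1}. A correlator whose arguments are all equal is read as zero.

\begin{theorem}[Kupers--Rudenko--Sierra]\label{thm:krs}\leavevmode
\begin{enumerate}[(i)]
\item The space $\G_n(F)$ is spanned by correlators $\Cor^\G(x_0,\ldots,x_n)$ with $x_j\in F$. It is also spanned by the multiple polylogarithms of weight $n$. The map $a\mapsto\Cor^\G(0,a)$ is an isomorphism $F^\times_\Q\to\G_1(F)$.
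\item There are maps of graded Lie coalgebras $r^\Hod\colon\G(\C)\to\LL^\Hod$ and, for a number field $F$, $r^\MTM\colon\G(F)\to\LL^\MTM(F)$. They take correlators and multiple polylogarithms to their Hodge and motivic namesakes.
\end{enumerate}
\end{theorem}

The correlators are constructed by linear algebra which commutes with extension of scalars. So a field homomorphism $\chi$ acts by
\begin{equation}\label{eq:natural}
\chi_*\Cor^\G(x_0,\ldots,x_n)=\Cor^\G(\chi x_0,\ldots,\chi x_n).
\end{equation}
Checking on correlators, we get for each complex embedding $\nu$ of a number field
\begin{equation}\label{eq:square}
h_\nu\circ r^\MTM=r^\Hod\circ\nu_*.
\end{equation}

\section{Number fields}

In this section we prove the following, where $V_n(F)$ denotes the cokernel of stabilisation $H_{2n-1}(\GL_{n-1}(F))\to H_{2n-1}(\GL_n(F))$.

\begin{proposition}\label{prop:cofree}
Let $F$ be a number field. Then $H^j(\G(F))=0$ for $j\ge2$, and for every $n\geq 1$ the map $\can_n$ induces a surjection $V_n(F)\to H^1(\G(F))_n$.
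\end{proposition}

\subsection{Recollection of the work of Borel and Yang}
The van Est isomorphism gives
\[
H^*_\cts(\GL_n(\C);\R)=\Lambda^*(b_1,\ldots,b_n),\qquad |b_k|=2k-1,
\]
where the $b_k$ are the \emph{Borel classes} and $b_1=\log|\det|$. Restriction to $\GL_{n-1}(\C)$ kills $b_n$ and preserves the other $b_k$.

The continuous cohomology of $\SL_n(\C)$ is exterior on $b_2,\ldots,b_n$. That of $\SL_n(\R)$ is a free module over the exterior algebra on the $b_k$ with $k$ odd and $3\le k\le n$. A basis is given by $1$ if $n$ is odd, and by $1$ and an Euler class if $n$ is even. Conjugation by $g\in\GL_n(\R)$ multiplies the Euler class by the sign of $\det g$. See \cite[Section 10]{Bor74} and \cite[Section 4]{BY94}. The arithmetic input is \cite[Theorem 2.1]{BY94}:

\begin{theorem}[Borel--Yang]\label{thm:by}
If $F$ is a number field, then restriction is an isomorphism $H^*_\cts(\SL_n(F\otimes_\Q\R);\R)\to H^*(\SL_n(F);\R)$.
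\end{theorem}

We need three consequences, which are implicit in \cite[Section 7]{BY94}.

\begin{lemma}\label{lem:by}
Let $F$ be a number field.
\begin{enumerate}[(i)]
\item For $n\ge1$ and $d<2n-1$, stabilisation $H_d(\GL_{n-1}(F))\to H_d(\GL_n(F))$ is an isomorphism.
\item For $n\ge2$, the classes $\nu^*b_n$ with $\nu\in\Sigma_n$ form a basis of $\Hom(V_n(F),\R)$. In particular $\dim_\Q V_n(F)=|\Sigma_n|$.
\item Restriction $H^*_\cts(\GL_n(\C);\R)\to H^*(\GL_n(\Q(i));\R)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_n$ be the exterior algebra on the classes $\nu^*b_k$ for $2\le k\le n$ and $\nu\in\Sigma_k$. By Theorem \ref{thm:by}, the $F^\times$-module $H^*(\SL_n(F);\R)$ is a finite direct sum of $E_n$, with trivial action, and of characters which are nonempty products of signs at distinct real places. These characters are nontrivial by weak approximation, so $F^\times$ has no cohomology with coefficients in them.

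The Hochschild--Serre spectral sequence of $\det\colon\GL_n(F)\to F^\times$ thus has second page $H^*(F^\times;\R)\otimes E_n$. It degenerates, since the generators of $E_n$ are defined on $\GL_n(F)$. Hence cup product gives an isomorphism
\[
H^*(F^\times;\R)\otimes E_n\overset{\cong}\lra H^*(\GL_n(F);\R).
\]
For $n\ge2$, restriction to $\GL_{n-1}(F)$ is therefore surjective, and its kernel is the ideal generated by the $\nu^*b_n$, which have degree $2n-1$. Dualising gives (i) and (ii); the case $n=1$ of (i) is trivial. Part (iii) follows from the same isomorphism, because $\log|\cdot|$ is a nonzero element of $H^1(\Q(i)^\times;\R)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cofree}}
The only property of number fields used here is Lemma \ref{lem:by}(i). Write $\G=\G(F)$ and let $M=S(W)$ be the minimal model of Section \ref{sec:minimal}.

Say that an element of rank $n$ and homological degree $d$ has \emph{codegree} $2n-d$. Codegree is additive in products and $\partial$ raises it by one. We index cohomology by codegree. By Theorem \ref{thm:vanishing},
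\[
W=\Q\sigma\oplus\G\oplus U,
\]
where $\G$ has codegree $1$ and $U$ lies in codegrees $\le0$. Put
\[
A=M/\sigma M=\Lambda^*\G\otimes S(U).
\]
As $\sigma$ is a polynomial generator, the sequence $0\to M(n-1)\xrightarrow{\sigma}M(n)\to A(n)\to0$ is exact. Its long exact sequence and Lemma \ref{lem:by}(i) give, for $n\geq 1$,
\begin{equation}\label{eq:A}
H^1(A(n))=V_n(F),\qquad H^j(A(n))=0\quad\text{for }j\ge2.
\end{equation}

Let $I\subseteq A$ be the ideal generated by $U$. The differential of $A$ has two properties.
\begin{enumerate}[(1)]
\item If $x\in\G$, then $\partial x\in\delta x+I$. Indeed, $\partial x$ has codegree $2$, and the monomials of codegree $2$ outside $I$ are those in $\Lambda^2\G$.
\item If $u\in U$, then every monomial of $\partial u$ has at least two factors, and at least one of them is in $U$. Indeed, $\partial u$ is decomposable of codegree $\le1$, while $\Lambda^{\ge2}\G$ lies in codegrees $\ge2$.
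\end{enumerate}
So $I$ is a dg ideal, and $A/I$ is the Chevalley--Eilenberg complex $(\Lambda^*\G,\delta)$. The quotient map induces a map $V_n(F)\to H^1(\G)_n\subseteq\G_n$. This is the projection onto generators, so it is the map induced by $\can_n$.

We prove the proposition in weight $n$ by induction, assuming that $H^j(\G)_m=0$ for $j\ge2$ and $m<n$. We have
\[
I(n)=\bigoplus_{k\ge1,\ 0\le m<n}(\Lambda^*\G)(m)\otimes S^k(U)(n-m).
\]
Order the finitely many pairs $(k,m)$ that occur lexicographically. By (1) and (2), the differential is $\delta\otimes1$ plus terms which strictly increase $(k,m)$: each of them either adds factors from $U$, or keeps their number and adds factors from $\G$.

Thus $I(n)$ has a finite filtration by subcomplexes whose quotients are the displayed summands, with differential $\delta\otimes1$. The cohomology of $(\Lambda^*\G)(m)$ lies in codegrees $\le1$ by induction, and $S^k(U)$ lies in codegrees $\le0$. Hence $H^j(I(n))=0$ for $j\ge2$.

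The exact sequence
\[
H^j(A(n))\lra H^j(\G)_n\lra H^{j+1}(I(n))
\]
now shows that its first map is surjective for all $j\ge1$. Together with \eqref{eq:A}, this completes the induction. \qed

\section{A cocycle for the Goncharov class}

Fix $n\ge2$. The map $\can_n$ is an element of $H^{2n-1}(\GL_n(F);\G_n(F))$, called the Goncharov class in \cite{KRS2}. The goal of this section is the following statement about it. Throughout, \emph{measurable} means everywhere defined and Borel measurable.

\begin{proposition}\label{prop:continuous}
Let $\lambda\colon\G_n(\C)\to\R$ be a $\Q$-linear map such that $x\mapsto\lambda(\Cor^\G(x))$ is a measurable function on $\C^{n+1}$. Then $\lambda\circ\can_n\in H^{2n-1}(\GL_n(\C);\R)$ is the image of a continuous cohomology class.
\end{proposition}

\subsection{A natural cocycle}
Let $\Fld$ be the category of those fields which can be embedded in $\C$, with all field homomorphisms. It is essentially small.

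\begin{lemma}\label{lem:natural}
There are inhomogeneous cocycles $c_F\colon\GL_n(F)^{2n-1}\to\G_n(F)$, for $F\in\Fld$, which represent $\can_n$ and commute with all field homomorphisms.
\end{lemma}

\begin{proof}
We work in the abelian category $\mathscr{A}$ of functors from $\Fld$ to $\Q$-vector spaces. The bar complexes $C_d(F)=\Q[\GL_n(F)^d]$ form a chain complex $C$ in $\mathscr{A}$.

Each $C_d$ is projective. To see this, let $X$ be the $\Q$-scheme $(\GL_n)^d$. The residue field $\kappa(x)$ of a point $x\in X$ is finitely generated over $\Q$, so it belongs to $\Fld$. Naturally in $F$ we have
\begin{equation}\label{eq:points}
X(F)=\bigsqcup_{x\in X}\Hom(\kappa(x),F).
\end{equation}
By the Yoneda lemma, $\Hom_{\mathscr{A}}(C_d,T)=\prod_xT(\kappa(x))$, which is exact in $T$.

The algebra $\BGL(F)_\Q$ is strictly functorial in $F$, since it comes from the permutative category of invertible matrices. Take a functorial cofibrant replacement, project it onto its indecomposables, and evaluate in rank $n$. This gives complexes $\widetilde C$ and $Q$ in $\mathscr{A}$, with $H_{2n-1}(Q)=\G_n$, and the first two maps in
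\[
C\overset{\simeq}\longleftarrow\widetilde C\lra Q\overset{\simeq}\longleftarrow\tau_{\ge2n-1}Q\lra\G_n[2n-1].
\]
The third map is the inclusion of the truncation, which is a quasi-isomorphism by Theorem \ref{thm:vanishing}. The fourth is the projection onto its lowest homology group.

This zigzag is a morphism $C\to\G_n[2n-1]$ in the derived category of $\mathscr{A}$, and it induces $\can_n$ on homology. As $C$ is a nonnegatively graded chain complex of projectives, the morphism is represented by a chain map \cite[Section 10.4]{Wei94}. Such a chain map is exactly a natural family of cocycles $c_F$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:continuous}}
We use the following comparison theorem. It combines \cite[Theorem 5]{Moo76}, which compares everywhere defined cochains with almost everywhere defined ones, and \cite[Theorem A]{AM13}.

\begin{theorem}[Moore, Austin--Moore]\label{thm:moore}
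For a second countable locally compact group, the inclusion of continuous real cochains into measurable real cochains is a quasi-isomorphism.
\end{theorem}

A measurable cocycle thus differs from a continuous one by a coboundary. So it suffices to prove that $\lambda\circ c_\C$ is measurable.

Let $X=(\GL_n)^{2n-1}$, and let $X_x=\Hom(\kappa(x),\C)\subseteq X(\C)$ be the parts of the partition \eqref{eq:points}. The ring $\Q[X]$ is countable and Noetherian, so there are countably many parts. Each part is a Borel set, because it is defined by prescribing which of the countably many functions in $\Q[X]$ vanish. It therefore suffices to consider one $X_x$ at a time.

Let $g_x\in X(\kappa(x))$ be the tautological point. By Theorem \ref{thm:krs}(i) we can write $c_{\kappa(x)}(g_x)$ as a finite sum $\sum_jq_j\Cor^\G(a_{j0},\ldots,a_{jn})$ with $q_j\in\Q$ and $a_{jl}\in\kappa(x)$. Regard $g\in X_x$ as an embedding $\kappa(x)\to\C$. Naturality of the cocycle and \eqref{eq:natural} give
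\[
\lambda(c_\C(g))=\sum_jq_j\,\lambda\big(\Cor^\G(g(a_{j0}),\ldots,g(a_{jn}))\big).
\]
Each function $g\mapsto g(a_{jl})$ is continuous on $X_x$, being a quotient of polynomials whose denominator vanishes nowhere on $X_x$. So the right side is measurable by the hypothesis on $\lambda$. \qed

\section{The Borel class and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We now apply Proposition \ref{prop:continuous} to the real period and compare the result with the Borel class.

\subsection{Real periods}
The following construction is standard; compare \cite{BD94} and \cite[Section 1.11]{Gon19}. On a mixed Hodge--Tate structure $H$, the Hodge filtration splits the weight filtration. This gives an isomorphism $s\colon\gr^WH_\C\to H_\C$, with complex conjugate $\bar s$.

Then $u=\bar s^{-1}s$ is a unipotent automorphism of $\gr^WH_\C$. It is natural in $H$, is compatible with tensor products, and satisfies $\bar u=u^{-1}$. So $\frac1{2i}\log u$ is a real point of the pro-nilpotent Lie algebra dual to $\LL^\Hod$. In other words, it is a $\Q$-linear map
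\[
p\colon\LL^\Hod\lra\R.
\]
The value of $p$ on a framed structure is the matrix coefficient of $\frac1{2i}\log u$ selected by the framing.

\begin{lemma}\label{lem:period}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item The function $x\mapsto p(\Cor^\Hod(x))$ on $\C^{n+1}$ is measurable.
\item We have $p(\Li^\Hod_n(i))\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), divide $\C^{n+1}$ into finitely many strata according to which coordinates are equal. The element $\Cor^\Hod(x)$ is a framed structure obtained from the unipotent fundamental group of $\C\smallsetminus\{x_0,\ldots,x_n\}$, and over each stratum these form a framed variation \cite{Gon19}. In a local flat trivialisation the Hodge filtration varies continuously, hence so do $s$ and $\log u$. The function is therefore continuous on each stratum.

For (ii), recall the structure underlying $\Li^\Hod_n(z)$ \cite{BD94}. Its complexification has a basis $e_0,\ldots,e_n$, with $e_k\in F^{-k}\cap W_{-2k}$, and a rational basis is
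\[
v_0=e_0-\sum_{k=1}^n\Li_k(z)\,e_k,\qquad v_j=(2\pi i)^j\sum_{k=j}^n\frac{(\log z)^{k-j}}{(k-j)!}\,e_k\quad(1\le j\le n).
\]
Up to sign, the framing is given by $v_0$ and $v_n$.

For $z=i$ we have $\log z\in2\pi i\,\Q$, so $v_0$ and the vectors $f_k=(2\pi i)^ke_k$ for $k\ge1$ also form a rational basis, with $f_n=v_n$. Put $t_k=\Li_k(i)/(2\pi i)^k$. Then $s[f_k]=f_k$ and $s[v_0]=e_0=v_0+\sum_k t_kf_k$. Hence $u$ fixes each $[f_k]$ and adds $\sum_k(t_k-\bar t_k)[f_k]$ to $[v_0]$. It follows that $\log u=u-1$, and
\[
p(\Li_n^\Hod(i))=\pm\operatorname{Im}t_n=\pm(2\pi)^{-n}\cdot
\begin{cases}1-3^{-n}+5^{-n}-\cdots&\text{if $n$ is even,}\\
2^{-n}-4^{-n}+6^{-n}-\cdots&\text{if $n$ is odd.}\end{cases}
\]
Both series are alternating with strictly decreasing terms, so neither vanishes.
\end{proof}

\subsection{The Borel class}

\begin{proposition}\label{prop:multiple}
For each $n\ge2$ there is a $\mu_n\in\R$ such that, for every number field $F$ and every embedding $\nu\colon F\to\C$,
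\[
p\circ h_\nu\circ r^\MTM\circ\can_n=\mu_n\,\nu^*b_n\quad\text{in }H^{2n-1}(\GL_n(F);\R).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:period}(i) and Proposition \ref{prop:continuous}, the class $p\circ r^\Hod\circ\can_n$ on $\GL_n(\C)$ is the image of some $\alpha\in H^{2n-1}_\cts(\GL_n(\C);\R)$. By \eqref{eq:square} and the naturality of $\can_n$, the left side of the asserted equation is $\nu^*\alpha$.

Let $\iota\colon\Q(i)\to\C$ be the inclusion. Since $\can_n$ factors through $V_n(\Q(i))$, so does $\iota^*\alpha$. The field $\Q(i)$ has one archimedean place, so Lemma \ref{lem:by}(ii) gives $\iota^*\alpha=\mu_n\,\iota^*b_n$ for some $\mu_n\in\R$. Then $\alpha=\mu_nb_n$ by Lemma \ref{lem:by}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The map $r^\MTM$ exists by Theorem \ref{thm:krs}(ii), and it is unique because multiple polylogarithms span $\G(F)$. The functor $R^\MTM$ is corestriction of comodules along $r^\MTM$, so it is an equivalence once $r^\MTM$ is an isomorphism.

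We prove that $r^\MTM$ is bijective in weight $n$, for all number fields at once, by induction on $n$. In weight one it is the identity of $F^\times_\Q$. Let $n\ge2$.

\medskip\noindent\textbf{Step 1: $\mu_n\ne0$.}
Take $F=\Q(i)$. As $i$ is a root of unity, $\log^\MTM(i)=0$, so $\delta\,\Li_n^\MTM(i)=0$ by \eqref{eq:cobracket}. The cobracket involves only weights below $n$, where $r^\MTM$ is injective. Hence $\delta\,\Li^\G_n(i)=0$.

By Proposition \ref{prop:cofree}, $\Li^\G_n(i)=\can_n(y)$ for some $y\in H_{2n-1}(\GL_n(\Q(i)))$. Proposition \ref{prop:multiple} and Lemma \ref{lem:period}(ii) then give
\[
\mu_n\,\langle\iota^*b_n,y\rangle=p(\Li^\Hod_n(i))\ne0.
\]

\medskip\noindent\textbf{Step 2: $r^\MTM$ is bijective on $H^1$ in weight $n$.}
Let $F$ be any number field, abbreviate $\G=\G(F)$ and $\LL=\LL^\MTM(F)$, and consider
\[
V_n(F)\xrightarrow{\ \can_n\ }H^1(\G)_n\xrightarrow{\ r^\MTM\ }H^1(\LL)_n.
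\]
Since $\mu_n\ne0$, Proposition \ref{prop:multiple} shows that an element in the kernel of the composite is annihilated by every $\nu^*b_n$. So it is zero, by Lemma \ref{lem:by}(ii).

Both outer terms have dimension $|\Sigma_n|$, by Lemma \ref{lem:by}(ii) and \eqref{eq:dim}, so the composite is bijective. The first map is surjective by Proposition \ref{prop:cofree}. Hence both maps are bijective.

\medskip\noindent\textbf{Step 3: $r^\MTM$ is bijective in weight $n$.}
Write $Z^2(-)_n$ for the Chevalley--Eilenberg $2$-cocycles of weight $n$. We have a commutative diagram
\[
\begin{tikzcd}
0\rar&H^1(\G)_n\rar\dar&\G_n\rar{\delta}\dar{r^\MTM}&Z^2(\G)_n\rar\dar&0\\
0\rar&H^1(\LL)_n\rar&\LL_n\rar{\delta}&Z^2(\LL)_n
\end{tikzcd}
\]
whose rows are exact; for the top row this uses $H^2(\G)=0$, from Proposition \ref{prop:cofree}. The left vertical map is bijective by Step 2. The right one is bijective by induction, since $\Lambda^2$ and $\Lambda^3$ in weight $n$ involve only weights below $n$. By the snake lemma the middle map is bijective. This completes the induction and the proof. \qed

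\end{document}
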